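\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\JJ}{{\mathcal J}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
{\theoremstyle{remark}\newtheorem{remark}[teo]{Remark}}

\title{Shells in equilibrium for Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A confining shell for the Dirac operator in $\R^3$ is in equilibrium if it encloses an eigenfunction which exerts a constant pressure on it. This free boundary problem is the static MIT bag model. We prove that it has solutions which are not spherical: for every mass, every pressure and every large half-integer $j$, there is a real analytic torus in equilibrium with an eigenfunction of angular momentum $j$. We also prove a Faber--Krahn type inequality at fixed angular momentum. It shows that, for non-negative mass, these tori have asymptotically the least energy among solids of revolution with simply connected section.
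\end{abstract}
\maketitle

\section{Introduction}

This article deals with the free Dirac operator
$$H=-i\alpha\cdot\nabla+m\beta$$
in $\R^3$, coupled with a shell potential whose support is one of the unknowns. Let $\Sigma$ be the boundary of a bounded smooth domain $\Omega$, with surface measure $\sigma$ and outward normal $N$. Arrizabalaga, Mas and Vega showed in \cite{AMV1} how to define $H+V$ for potentials $V$ living on such a surface, with no assumption of spherical symmetry. In \cite{AMV2} they identified potentials which make $\Sigma$ impenetrable. The basic one is
$$V(\varphi)=\beta(\varphi_++\varphi_-)\sigma,$$
where $\varphi_\pm$ are the boundary values of $\varphi$ from both sides. A spinor $\psi$ on $\Omega$, extended by zero, is an eigenfunction of this $H+V$ if
\begin{equation}\label{Ieq1}
H\psi=\lambda\psi\ \text{ in }\Omega,\qquad
\psi=-i\beta(\alpha\cdot N)\psi\ \text{ on }\Sigma.
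\end{equation}
This is the eigenvalue problem for the MIT bag operator (see \cite{ALR}).

In the model of hadrons where (\ref{Ieq1}) comes from, the surface is not given. The spinor pushes $\Sigma$ outwards, the vacuum pushes it inwards with a constant pressure $B>0$, and equilibrium means that
\begin{equation}\label{Ieq2}
-\frac12\,\partial_N(\psi^*\beta\psi)=B\ \text{ on }\Sigma,\qquad
\int_\Omega|\psi|^2=1
\end{equation}
(see \cite{CJJTW} and \cite{CJJT}). We call a solution $(\Omega,\psi,\lambda)$ of (\ref{Ieq1}) and (\ref{Ieq2}) a {\em static bag}. Formally, static bags are the critical points, with respect to the domain, of the energy
$$\lambda+B|\Omega|.$$

The question that we address is the following: {\em does equilibrium force the shell to be a sphere?} The solutions found in 1974 in \cite{CJJT} are balls carrying states of total angular momentum $1/2$. Small oscillations of the sphere were studied in \cite{Rebbi}, and approximate elongated or toroidal bags sustained by gluon fields in \cite{JT} and \cite{Robson}. The variational study \cite{LT} works with a spherically symmetric ansatz. As far as we know, no static bag without spherical symmetry has been proved to exist. For comparison, Serrin's theorem \cite{Serrin} says that only balls carry a positive Dirichlet eigenfunction of the Laplacian with constant normal derivative.

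Our first main result, Theorem \ref{t1}, gives a negative answer. For all $m\in\R$, all $B>0$ and all large half-integers $j$, there is a static bag of angular momentum $j$ about the $x_3$-axis which is a solid torus with real analytic boundary. Its major and minor radii are of order $j^{3/4}$ and $j^{-1/4}$.

Our second main result concerns shape optimization, whose study for Dirac shells goes back to \cite{AMV3}. In the plane, the first eigenvalue of a simply connected domain was bounded from below in terms of the area in \cite{BFSV2}. The optimality of the disc was conjectured in \cite{ABLO}, and it is obtained in the recent preprint \cite{AQ}. In Theorem \ref{t2} we show that, for $m\geq0$, every eigenvalue with large angular momentum $j$ of a solid of revolution with simply connected section satisfies $|\lambda|^3|\Omega|\geq cj$. The constant is expressed in terms of the planar one, and with the value given by \cite{AQ} our tori attain it as $j\to\infty$. Thus the least energy at angular momentum $j$ is of order $j^{1/4}$, while balls have energy at least of order $j^{3/4}$.

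We should be clear about what is not proved. It is conjectured in \cite{AMSV} that, with no constraint on the angular momentum, the ball minimizes the first positive eigenvalue among all domains of $\R^3$ of given volume. We do not settle this conjecture, and our bags do not contradict it, because they carry excited states.

Let us describe the construction. A thin torus is close to a cylinder, and a circular cylinder carries eigenfunctions of constant pressure for every value $k$ of the momentum along its axis. After bending the cylinder, one can restore all the Fourier modes of the pressure by deforming the cross section, except for the first one. That mode measures the difference between the centrifugal force and the net force of the vacuum, and it is cancelled by the choice of $k$. This scheme is classical for vortex rings \cite{Fraenkel}, and it has been used for scalar overdetermined problems, for example in \cite{DEP}.

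For the Dirac operator there are two further difficulties. First, the eigenvalue of the cylinder is double, because of the spin. We separate the two states by a reflection. Second, the boundary condition contains $N$, so the pressure contains the curvature of $\Sigma$, while its linearization is only of first order. We avoid this apparent loss of derivatives by a conformal parametrization of the cross section, a device used for planar Dirac eigenvalues in \cite{LO}.

The article is organized as follows. Section \ref{s1} contains the construction. The notation, the reduction to the plane and the auxiliary lemmata are in Subsections \ref{ss1}, \ref{ss2} and \ref{ss3}, and Theorem \ref{t1} is in Subsection \ref{ss4}. Section \ref{s2} contains the lower bound for the energy.

\section{Static bags of toroidal shape}\label{s1}

\subsection{Basic definitions and notation}\label{ss1}
We use the standard matrices
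$$\alpha_l=\begin{pmatrix}0&\sigma_l\\ \sigma_l&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},$$
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Cylindrical coordinates in $\R^3$ are denoted by $(\rho,\vartheta,x_3)$, and polar coordinates in $\C$ by $(r,\theta)$. The unit disc is $\D$.

For a pair $\xi=(u,v)$ of complex functions on a planar domain $\omega$, set
$$D\xi=(2\partial v,-2\bar\partial u),\qquad K\xi=(\bar v,\bar u),\qquad
\sigma_3\xi=(u,-v).$$
We use the real scalar product $\xi\cdot\xi'=\Re(u\bar u'+v\bar v')$. Then $K$ and $\sigma_3$ are symmetric, $K^2=I$ and $DK=-KD$. If $\nu=\nu_1+i\nu_2$ is the outward normal of $\omega$, the divergence theorem gives
\begin{equation}\label{green}
\int_\omega(D\xi\cdot\xi'-\xi\cdot D\xi')
=\int_{\partial\omega}\Re(\bar\nu v\bar u'-\nu u\bar v')\,ds.
\end{equation}
We say that $\xi$ is {\em confined} if $v=\nu u$ on $\partial\omega$. This property is preserved by $K$, and (\ref{green}) vanishes if $\xi$ and $\xi'$ are confined. The {\em pressure} of a confined pair is
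$$p(\xi)=-\tfrac12\,\partial_\nu(|u|^2-|v|^2)\quad\text{on }\partial\omega.$$

Let $J_l$, $l\in\Z$, be the Bessel functions, and let $\lambda_0=1.434\ldots$ be the first positive root of $J_0=J_1$. Set $\JJ_l(r)=J_l(\lambda_0r)/J_0(\lambda_0)$, so that $\JJ_0(1)=\JJ_1(1)=1$ and
\begin{equation}\label{bessel}
\JJ_l'=\frac lr\,\JJ_l-\lambda_0\JJ_{l+1},\qquad
\JJ_{l+1}'=\lambda_0\JJ_l-\frac{l+1}r\,\JJ_{l+1}.
\end{equation}
Expanding in Fourier series, every smooth solution of $D\xi=\lambda_0\xi$ in $\D$ has the form
\begin{equation}\label{modes}
\xi=\sum_{l\in\Z}a_l\big(\JJ_l(r)e^{il\theta},\JJ_{l+1}(r)e^{i(l+1)\theta}\big).
\end{equation}

\begin{lema}\label{l1}
For $n\geq1$, the quotient $t_n=\JJ_{n+1}(1)/\JJ_n(1)$ satisfies $0<t_n\leq1/(n+1)$. Moreover, $\JJ_{l+1}(1)\neq\JJ_l(1)$ for all $l\neq0$.
\end{lema}
\begin{proof}
Since $\lambda_0<3/2$, we have $J_n(\lambda_0)>0$ for all $n\geq0$. The bound holds for large $n$ because $(n+1)t_n\to\lambda_0/2$. If it holds for $n+1$, where $n\geq1$, the recurrence relation gives
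$$t_n=\frac{\lambda_0}{2n+2-\lambda_0t_{n+1}}\leq\frac{3/2}{2n+3/2}\leq\frac1{n+1}.$$
This proves the first statement, and the second one for $l>0$. For $l<0$, the numbers $\JJ_l(1)$ and $\JJ_{l+1}(1)$ have opposite signs, because $J_{-n}=(-1)^nJ_n$.
\end{proof}

\subsection{Reduction to the plane}\label{ss2}
Let $\Omega$ be a solid of revolution about the $x_3$-axis. Its {\em section} is the open set $\omega$ of the numbers $\rho+ix_3$ with $\rho>0$ and $(\rho,0,x_3)\in\Omega$. Given $j\in\Z+1/2$ and $g=(g_1,g_2)$ on $\omega$, set
$$[g]=\rho^{-1/2}\big(g_1e^{i(j-1/2)\vartheta},\,g_2e^{i(j+1/2)\vartheta}\big).$$
A spinor has {\em angular momentum} $j$ if it has the form $\psi=([g],i[h])$.

\begin{lema}\label{l2}
Let $g$ and $h$ be real, and set $\psi=([g],i[h])$ and $\xi=(g_1+ig_2,\,h_2+ih_1)$. Away from the axis, $\psi$ satisfies {\em(\ref{Ieq1})} if and only if $\xi$ is confined and
\begin{equation}\label{l2eq1}
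\Big(D+\frac j\rho\,K+m\sigma_3\Big)\xi=\lambda\xi.
\end{equation}
In this case $|\psi|^2=|\xi|^2/\rho$, and $-\frac12\partial_N(\psi^*\beta\psi)=p(\xi)/\rho$ on $\Sigma$. If $g$ and $h$ are complex and $\psi$ solves {\em(\ref{Ieq1})}, their real parts and their imaginary parts also give solutions.
\end{lema}
\begin{proof}
Write $\sigma\cdot a=\sum_l a_l\sigma_l$. Then (\ref{Ieq1}) reads
$$\sigma\cdot\nabla[h]=(\lambda-m)[g],\qquad-\sigma\cdot\nabla[g]=(\lambda+m)[h],$$
with $[h]=(\sigma\cdot N)[g]$ on $\Sigma$. In cylindrical coordinates,
\begin{align*}
\sigma\cdot\nabla[g]&=\big[\big(\partial_3g_1+\partial_\rho g_2+\tfrac j\rho g_2,\
\partial_\rho g_1-\partial_3g_2-\tfrac j\rho g_1\big)\big],\\
(\sigma\cdot N)[g]&=\big[(\nu_2g_1+\nu_1g_2,\ \nu_1g_1-\nu_2g_2)\big].
\end{align*}
The resulting system has real coefficients. In terms of $\xi=(u,v)$, it becomes
$$2\partial v+\tfrac j\rho\bar v=(\lambda-m)u,\qquad
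-2\bar\partial u+\tfrac j\rho\bar u=(\lambda+m)v,$$
with $v=\nu u$ on the boundary. Finally, $\psi^*\beta\psi=(|u|^2-|v|^2)/\rho$, and the numerator vanishes on the boundary.
\end{proof}

We look for a section of size $\ell$ at distance $\ell/\epsilon$ from the axis, so we put
\begin{equation}\label{scaling}
\rho+ix_3=\ell(\epsilon^{-1}+x+iy),\qquad k=j\epsilon,\qquad\mu=m\ell,\qquad E=\lambda\ell.
\end{equation}
Set $\varrho=1+\epsilon x$. Leaving the normalization for later, we need a domain $\omega$ in the $(x,y)$-plane, a confined pair $\xi$ and a constant $b>0$ such that
\begin{gather}
\Big(D+\frac k\varrho\,K+\mu\sigma_3\Big)\xi=E\xi\quad\text{in }\omega,\label{eig}\\
p(\xi)=b\varrho\quad\text{on }\partial\omega.\label{press}
\end{gather}
The next lemma expresses the balance of radial forces.

\begin{lema}\label{l3}
Let $\omega$ be smooth and bounded, with $\varrho>0$ on $\overline\omega$. If $\xi$ is a smooth confined solution of {\em(\ref{eig})}, then
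$$\int_{\partial\omega}p(\xi)\,\nu_1\,ds=\epsilon k\int_\omega\varrho^{-2}\,K\xi\cdot\xi.$$
\end{lema}
\begin{proof}
Differentiating (\ref{eig}) in $x$ gives $D\xi_x\cdot\xi-\xi_x\cdot D\xi=\epsilon k\varrho^{-2}K\xi\cdot\xi$. Now apply (\ref{green}). Since $v=\nu u$, the boundary integrand is
$$\Re(v_x\bar v-u_x\bar u)=-\tfrac12\,\partial_x(|u|^2-|v|^2).$$
This equals $p(\xi)\nu_1$, because $|u|^2-|v|^2$ vanishes on $\partial\omega$.
\end{proof}

We take $\omega=\Phi(\D)$, where $\Phi$ is conformal near $\overline\D$, $\Phi(0)=0$ and $\Phi'=f^2$. Set
$$w=|f|^2,\qquad\Xi=(U,V)=\big(f\,(u\circ\Phi),\ \bar f\,(v\circ\Phi)\big),$$
and keep the name $\varrho$ for $1+\epsilon\Re\Phi$. We have $\nu\circ\Phi=zf/\bar f$ on $\partial\D$. By the chain rule, $\xi$ is a confined solution of (\ref{eig}) if and only if
\begin{equation}\label{disc}
D\Xi=w\Big(E-\frac k\varrho\,K-\mu\sigma_3\Big)\Xi\ \text{ in }\D,\qquad
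V=zU\ \text{ on }\partial\D.
\end{equation}
Moreover, $p(\xi)\circ\Phi=p(\Xi)/w^2$. On $\partial\D$ we have $\partial_rU=2\bar z\,\bar\partial U-i\partial_\theta U$ and $\partial_rV=2z\,\partial V+i\partial_\theta V$. Inserting (\ref{disc}), we get
\begin{equation}\label{tang}
p(\Xi)=(2wE-1)|U|^2-\frac{2wk}\varrho\,\Re(zU^2)-2\Im(\bar U\partial_\theta U).
\end{equation}
Only tangential derivatives appear in this formula.

For $\epsilon=\mu=0$ the dependence on $k$ is explicit. Assume that $\Xi$ is confined and $D\Xi=\kappa w\Xi$ with $\kappa>0$. Define $E>0$ and $|t|<\pi/4$ by $\kappa+ik=Ee^{2it}$. Since $DK=-KD$, the pair $\Xi'=\cos t\,\Xi+\sin t\,K\Xi$ solves (\ref{disc}) with $\epsilon=\mu=0$. It satisfies $|U'|^2-|V'|^2=\cos2t\,(|U|^2-|V|^2)$, and hence
\begin{equation}\label{boost}
p(\Xi')=\frac\kappa E\,p(\Xi).
\end{equation}

Apply this to $f=1$, $\kappa=\lambda_0$ and $\Xi_0=(\JJ_0(r),\JJ_1(r)e^{i\theta})$. We obtain solutions $\Xi_k$ with eigenvalue $E_k=(\lambda_0^2+k^2)^{1/2}$. By (\ref{bessel}), $p(\Xi_0)=2\lambda_0-1$, and $r(\JJ_0^2+\JJ_1^2)$ is the derivative of $r^2(\JJ_0^2+\JJ_1^2)-r\JJ_0\JJ_1/\lambda_0$. Since $\int_\D K\Xi_0\cdot\Xi_0=0$, it follows that
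\begin{equation}\label{base}
\begin{gathered}
\int_\D|\Xi_k|^2=M_0:=\frac{2\pi(2\lambda_0-1)}{\lambda_0},\\
\int_\D K\Xi_k\cdot\Xi_k=\frac{kM_0}{E_k},\qquad
p(\Xi_k)=\frac{\lambda_0^2M_0}{2\pi E_k}.
\end{gathered}
\end{equation}

\subsection{Preliminary results}\label{ss3}
Let $X$ and $Y$ be the spaces of series
$$\sum_{p,q\geq0}a_{pq}z^p\bar z^q\quad\text{and}\quad\sum_{n\in\Z}a_ne^{in\theta}$$
with {\em real} coefficients and with finite norms $\sum|a_{pq}|2^{p+q}$ and $\sum|a_n|2^{|n|}$, respectively. The reality of the coefficients is the reflection symmetry mentioned in the introduction. Both spaces are real Banach algebras on which conjugation is an isometry. The elements of $X$ are real analytic in $|z|<2$, and restriction to $\partial\D$ is bounded from $X$ to $Y$.

Let $Z\subset X$ be the closed span of $\{z^n\}_{n\geq2}$, and let $Y_2\subset Y$ be the closed span of $\{\cos n\theta\}_{n\geq2}$. The real valued elements of $Y$ are cosine series, and we denote by $\Pi$ their natural projection onto $Y_2$.

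We take $f\in1+Z$ close to $1$ and $\epsilon$ close to $0$. Then $\Re\Phi'>0$ in $|z|<2$, so $\Phi$ is injective there. The functions $w^{\pm1},\varrho^{\pm1}\in X$ depend smoothly on $(f,\epsilon)$.

\begin{lema}\label{l4}
There is a bounded operator $\GG$ on $X^2$ such that $\GG\Xi$ is confined and $D\GG\Xi=\Xi$ for all $\Xi\in X^2$. Moreover,
\begin{itemize}
\item[$(i)$] $\GG K=-K\GG$,
\item[$(ii)$] $\Xi\mapsto-i\partial_\theta(\GG\Xi)|_{\partial\D}$ is bounded from $X^2$ to $Y^2$,
\item[$(iii)$] $\GG^2$ is compact.
\end{itemize}
\end{lema}
\begin{proof}
Define
$$\GG(0,z^p\bar z^q)=-\frac1{2(q+1)}
\begin{cases}
(z^p\bar z^{q+1}-z^{p-q-1},\,0)&\text{if }p>q,\\
(z^p\bar z^{q+1},\,\bar z^{q-p})&\text{if }p\leq q,
\end{cases}$$
and $\GG(F,0)=-K\GG(0,\bar F)$. On monomials, the equation, the boundary condition and $(i)$ are immediate. We also have
\begin{equation}\label{l4eq1}
\|\GG(0,z^p\bar z^q)\|\leq\frac{C\,2^{p+q}}{q+1},\qquad
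\|\GG(z^p\bar z^q,0)\|\leq\frac{C\,2^{p+q}}{p+1}.
\end{equation}
Since $X^2$ is a weighted $\ell^1$ space, $\GG$ extends to a bounded operator with the same properties.

For $p>q$, the pair $\GG(0,z^p\bar z^q)$ vanishes on $\partial\D$. For $p\leq q$, its restriction has frequencies of size at most $q+1$. This proves $(ii)$. Finally, the definition of $\GG$ and (\ref{l4eq1}) give
$$2^{-p-q}\,\|\GG^2(0,z^p\bar z^q)\|\leq\frac C{(q+1)\max\{1,p-q\}},$$
which tends to $0$ as $p+q\to\infty$. The other component is treated by $(i)$. Therefore $\GG^2$ is a norm limit of finite rank operators.
\end{proof}

\begin{lema}\label{l5}
Let $k_*\in\R$. For $(f,k,\epsilon,\mu)$ near $(1,k_*,0,0)$, problem {\em(\ref{disc})} has a unique solution $(\Xi,E)\in X^2\times\R$ near $(\Xi_{k_*},E_{k_*})$ with $\int_\D|\Xi|^2=M_0$. This solution and the function
$$Q(f,k,\epsilon,\mu)=\frac{p(\Xi)}{\varrho\,w^2}\in Y$$
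depend smoothly on $(f,k,\epsilon,\mu)$.
\end{lema}
\begin{proof}
If $D\Xi=0$, then $U$ is holomorphic and $V$ is antiholomorphic, so the condition $V=zU$ on $\partial\D$ forces $\Xi=0$. Hence (\ref{disc}) is equivalent to
\begin{equation}\label{l5eq1}
\Xi=\GG\big(w(E-k\varrho^{-1}K-\mu\sigma_3)\Xi\big).
\end{equation}
Write $\Xi_*=\Xi_{k_*}$, $E_*=E_{k_*}$ and $T=\GG(E_*-k_*K)$. The derivative of (\ref{l5eq1}) and of the normalization with respect to $(\Xi,E)$ is
$$(\dot\Xi,\dot E)\mapsto\Big((I-T)\dot\Xi-\dot E\,\GG\Xi_*,\ 2\int_\D\Xi_*\cdot\dot\Xi\Big).$$
By Lemma \ref{l4}, $T^2=\lambda_0^2\GG^2$ is compact, so this operator is Fredholm of index zero.

Let $(\dot\Xi,\dot E)$ be in its kernel. Then $\dot\Xi$ is confined and $(D+k_*K-E_*)\dot\Xi=\dot E\,\Xi_*$. Multiplying by $\Xi_*$ and using (\ref{green}), we get $\dot E=0$. Thus $D\dot\Xi=(E_*-k_*K)\dot\Xi$ is a confined element of $X^2$, and $D^2\dot\Xi=\lambda_0^2\dot\Xi$.

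Set $\Xi_\pm=\dot\Xi\pm D\dot\Xi/\lambda_0$. Both $\Xi_+$ and $K\Xi_-$ are confined solutions of $D\xi=\lambda_0\xi$. By (\ref{modes}) and Lemma \ref{l1} they are multiples of $\Xi_0$, and the factors are real because they belong to $X^2$. So $\dot\Xi$ lies in the real span of $\Xi_0$ and $K\Xi_0$, where $D+k_*K$ has the simple eigenvalues $\pm E_*$. Hence $\dot\Xi\in\R\,\Xi_*$, and the normalization gives $\dot\Xi=0$.

The implicit function theorem now provides $(\Xi,E)$. The smoothness of $Q$ follows from (\ref{tang}), (\ref{l5eq1}) and Lemma \ref{l4}$(ii)$.
\end{proof}

Condition (\ref{press}) says that $Q$ is a positive constant. The next lemma shows that the section can be deformed so as to remove the modes $n\geq2$ of $Q$.

\begin{lema}\label{l6}
For every $k\in\R$, the derivative of $f\mapsto\Pi Q(f,k,0,0)$ at $f=1$ is an isomorphism from $Z$ onto $Y_2$.
\end{lema}
\begin{proof}
By (\ref{boost}) and the uniqueness in Lemma \ref{l5}, $Q(f,k,0,0)$ equals $Q(f,0,0,0)$ times a positive number which depends smoothly on $f$. Since $\Pi Q(1,0,0,0)=0$, we may assume that $k=0$.

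Fix $n\geq2$ and take $\Phi=z+\delta z^{n+1}$. Let a dot denote the derivative in $\delta$ at $\delta=0$, so that $\dot f=(n+1)z^n/2$. Up to $O(\delta^2)$, the boundary of $\Phi(\D)$ is the curve $r=1+\delta\cos n\theta$, with normal $e^{i\theta}(1+i\delta n\sin n\theta)$. The pair $\xi=(u,v)$ on $\Phi(\D)$ is defined on a fixed neighborhood of $\overline\D$ and is smooth in $\delta$, and $\xi=\Xi_0$ for $\delta=0$.

Using $\JJ_0'(1)=-\lambda_0$ and $\JJ_1'(1)=\lambda_0-1$, we differentiate the equation and the boundary condition. We obtain $(D-\lambda_0)\dot\xi=\dot E\,\Xi_0$ in $\D$ and
$$e^{-i\theta}\dot v-\dot u=(1-2\lambda_0)\cos n\theta+in\sin n\theta
=\frac12\sum_{l=\pm n}c_l\,e^{il\theta}\quad\text{on }\partial\D,$$
where $c_l=l+1-2\lambda_0$. The mode $l=0$ of $\dot\xi$ only adds a constant to $\dot Q$. The other modes are as in (\ref{modes}). By Lemma \ref{l1} they vanish unless $l=\pm n$, in which case
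$$2a_l=\frac{c_l}{\JJ_{l+1}(1)-\JJ_l(1)}.$$

Set $S=\JJ_0^2-\JJ_1^2$. Since $S$ is radial, neither the rotation of the normal nor the tangential motion of the boundary points changes $Q=p(\xi)\circ\Phi$ to first order. Therefore $\Pi\dot Q=-\frac12\tau_n\cos n\theta$, where
$$\tau_n=S''(1)+\sum_{l=\pm n}2a_l\,(\JJ_0\JJ_l-\JJ_1\JJ_{l+1})'(1).$$
By (\ref{bessel}), $S'=-4\lambda_0\JJ_0\JJ_1+2\JJ_1^2/r$, so $S''(1)=8\lambda_0-6$. Also, at $r=1$,
$$(\JJ_0\JJ_l-\JJ_1\JJ_{l+1})'=c_l(\JJ_{l+1}+\JJ_l)+(\JJ_{l+1}-\JJ_l).$$
Since $c_n+c_{-n}=2-4\lambda_0$, we arrive at
\begin{equation}\label{l6eq1}
\tau_n=4\lambda_0-4+c_{-n}^2\,\frac{1-t_{n-1}}{1+t_{n-1}}-c_n^2\,\frac{1+t_n}{1-t_n}.
\end{equation}

From $5/4<\lambda_0<3/2$ we get $|c_{-n}|\geq n+1$ and $0<c_n\leq n-3/2$. By Lemma \ref{l1},
\begin{align*}
c_{-n}^2\,\frac{1-t_{n-1}}{1+t_{n-1}}&\geq(n+1)^2\,\frac{n-1}{n+1}=n^2-1,\\
c_n^2\,\frac{1+t_n}{1-t_n}&\leq\Big(n-\frac32\Big)^2\,\frac{n+2}n
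\leq\Big(n-\frac32\Big)\Big(n+\frac12\Big)=n^2-n-\frac34.
\end{align*}
Hence $\tau_n\geq n$. The derivative under consideration is a bounded operator which maps $z^n$ to $-\frac{\tau_n}{n+1}\cos n\theta$. These multipliers are bounded away from zero, and the lemma follows.
\end{proof}

\begin{remark}
For $n=1$ we have $t_0=1$ and $t_1=2/\lambda_0-1$, and (\ref{l6eq1}) gives $\tau_1=0$. This is as it should be, since a translation of the disc does not change the pressure.
\end{remark}

\subsection{Main result}\label{ss4}

\begin{teo}\label{t1}
Let $m\in\R$ and $B>0$. There exists $j_0$ such that, for every $j\in\Z+1/2$ with $j\geq j_0$, there is a static bag $(\Omega_j,\psi_j,\lambda_j)$ with the following properties:
\begin{itemize}
\item[$(i)$] $\Omega_j$ is a solid torus of revolution with real analytic boundary. The spinor $\psi_j$ is real analytic on $\overline{\Omega_j}$ and has angular momentum $j$.
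\item[$(ii)$] The section of $\Omega_j$ is $R_j+\ell_j\Phi_j(\D)$, where $\Phi_j$ is conformal in $|z|<2$ and tends uniformly to the identity as $j\to\infty$.
\item[$(iii)$] Up to factors $1+O(j^{-1/4})$,
$$\ell_j=\Big(\frac{\lambda_0^2}{4\sqrt3\,\pi^2Bj}\Big)^{1/4},\qquad
R_j=\frac{\sqrt2\,j\,\ell_j}{\lambda_0},\qquad
\lambda_j=\sqrt{\frac32}\,\frac{\lambda_0}{\ell_j},$$
and $\lambda_j^3\,|\Omega_j|=3\sqrt3\,\pi^2\lambda_0^2\,j$.
\end{itemize}
\end{teo}

\begin{proof}
Set $k_*=\lambda_0/\sqrt2$, so that $E_{k_*}=\sqrt{3/2}\,\lambda_0$. We proceed in three steps.

{\em $(a)$ The modes $n\geq2$.} By Lemmata \ref{l5} and \ref{l6} and the implicit function theorem, there is a smooth function $f(k,\epsilon,\mu)\in1+Z$, defined near $(k_*,0,0)$, for which $\Pi Q=0$. By uniqueness, $f(k,0,0)=1$, and the corresponding solution is $\Xi_k$. With this choice of $f$,
$$Q=b+b_1\cos\theta,$$
where $b$ and $b_1$ are smooth real functions of $(k,\epsilon,\mu)$. By (\ref{base}), $b>0$.

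{\em $(b)$ The mode $n=1$.} Let $\omega=\Phi(\D)$. On $\partial\omega$, parametrized by $\Phi(e^{i\theta})$, we have $p(\xi)=\varrho\,(b+b_1\cos\theta)$. Since $\int_{\partial\omega}\varrho\,\nu_1\,ds=\epsilon|\omega|$, Lemma \ref{l3} gives
\begin{equation}\label{t1eq1}
b_1\int_{\partial\omega}\varrho\,\nu_1\cos\theta\,ds=\epsilon F(k,\epsilon,\mu),
\end{equation}
where
$$F=k\int_\D w\varrho^{-2}\,K\Xi\cdot\Xi-b\int_\D w^2.$$
The function $F$ is smooth and, by (\ref{base}),
$$F(k,0,0)=\frac{M_0}{E_k}\Big(k^2-\frac{\lambda_0^2}2\Big),$$
which has a simple zero at $k_*$. Hence there is a smooth function $k(\epsilon,\mu)$, with $k(0,0)=k_*$, for which $F=0$. The integral in (\ref{t1eq1}) is close to $\pi$, so $b_1=0$. We have thus solved (\ref{eig}) and (\ref{press}) for all small $(\epsilon,\mu)$.

{\em $(c)$ Choice of the parameters.} Set $M=\int_\omega|\xi|^2=\int_\D w|\Xi|^2$, and regard $M$ and $b$ as functions of $(\epsilon,\mu)$. Assume that $\epsilon,\ell>0$ satisfy $k(\epsilon,\mu)=j\epsilon$ and $\mu=m\ell$. Undo the scaling (\ref{scaling}) and multiply $\xi$ by a constant $c>0$. By Lemma \ref{l2}, we obtain a solution $\psi$ of (\ref{Ieq1}) with $\lambda=E/\ell$ and
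$$\int_\Omega|\psi|^2=2\pi c^2\ell^2M,\qquad
-\frac12\,\partial_N(\psi^*\beta\psi)=\frac{c^2\epsilon\,b}{\ell^2}.$$
So (\ref{Ieq2}) holds for some $c$ if and only if $\ell^4=\epsilon b/(2\pi BM)$.

Put $\eta=j^{-1/4}$, $\epsilon=\eta^4s$ and $\ell=\eta L$. The remaining conditions are
$$s=k(\eta^4s,m\eta L),\qquad
L^4=\frac s{2\pi B}\,\frac bM(\eta^4s,m\eta L).$$
For $\eta=0$, (\ref{base}) shows that they have the positive solution
$$s=k_*,\qquad L^4=\frac{k_*\lambda_0^2}{4\pi^2BE_{k_*}}=\frac{\lambda_0^2}{4\sqrt3\,\pi^2B}.$$
The Jacobian matrix in $(s,L)$ at this point is triangular and invertible. Hence there is a solution for every small $\eta$, and it is smooth in $\eta$.

This yields a static bag for every large $j$. The closure of its section $\ell(\epsilon^{-1}+\Phi(\D))$ lies in $\rho>0$, and $\Phi$ and $\Xi$ are analytic in $|z|<2$. This proves $(i)$. Finally, $f-1$, $k-k_*$ and $E-E_{k_*}$ are $O(\eta)$. Since $R_j=\ell_j/\epsilon=j\ell_j/k$ and $|\Omega_j|=2\pi^2R_j\ell_j^2(1+O(\eta))$, we obtain $(ii)$ and $(iii)$.
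\end{proof}

\begin{remark}
The normalization $\int_\Omega|\psi|^2=n$, which describes $n$ quarks in the same mode, is covered by replacing $B$ with $B/n$.
\end{remark}

\section{On the least energy at fixed angular momentum}\label{s2}

Let $\omega\subset\C$ be a bounded smooth domain. The operator $D$, defined on the confined pairs in $W^{1,2}(\omega)^2$, becomes the massless Dirac operator with infinite mass boundary condition under the map $(u,v)\mapsto(u,iv)$. It is self-adjoint with discrete spectrum \cite{BFSV1}, and its spectrum is symmetric because $DK=-KD$. Let $\Lambda(\omega)$ be its least non-negative eigenvalue, and set
$$c_*=\inf\big\{\Lambda(\omega)^2|\omega|:\ \omega\text{ bounded, smooth and simply connected}\big\}.$$
Thus, for such a domain and every confined $\chi\in W^{1,2}(\omega)^2$,
\begin{equation}\label{planar}
\int_\omega|D\chi|^2\geq\frac{c_*}{|\omega|}\int_\omega|\chi|^2.
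\end{equation}
By \cite{BFSV2}, $c_*\geq2\pi$. The planar Faber--Krahn inequality of \cite{AQ} states that the infimum is attained by the disc, that is, $c_*=\pi\lambda_0^2$. We use this value only in the last statement of Corollary \ref{c1}.

We say that $\Omega\subset\R^3$ is {\em admissible} if it is a bounded smooth solid of revolution about the $x_3$-axis whose section is simply connected. Balls centered on the axis and the tori $\Omega_j$ are admissible.

\begin{teo}\label{t2}
There is an absolute constant $C$ with the following property. Let $m\geq0$, let $\Omega$ be admissible, and let $\psi\in W^{1,2}(\Omega)^4$ be a non-trivial solution of {\em(\ref{Ieq1})} with angular momentum $j\geq3/2$. Then
$$|\lambda|^3\,|\Omega|\geq3\sqrt3\,\pi c_*\,j\,\big(1-Cj^{-2/3}\big).$$
\end{teo}

\begin{proof}
By Lemma \ref{l2}, we may assume that $\psi$ comes from a solution $\xi$ of (\ref{l2eq1}) on the section $\omega$. Since $|\nabla\psi|\geq(j-1/2)|\psi|/\rho$, we have $\int_\omega\rho^{-2}|\xi|^2<\infty$.

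Let $\phi=\phi(\rho)$ be real, smooth and compactly supported in $(0,\infty)$. Write $\chi=\phi\xi=(u,v)$ and $A=D+(j/\rho)K+m\sigma_3$. Then $A\chi-\lambda\chi$ is pointwise orthogonal to $\xi$ and has length $|\phi'||\xi|$, so
$$|A\chi|^2=\big(\lambda^2\phi^2+(\phi')^2\big)|\xi|^2.$$
On the other hand, we may expand the square. We have $K\chi\cdot\sigma_3\chi=0$. Using that $v=\nu u$ on the boundary, the other two cross terms satisfy
\begin{align*}
2\int_\omega D\chi\cdot\frac j\rho K\chi
&=\int_\omega\frac j\rho\,\Re\big(2\partial(v^2)-2\bar\partial(u^2)\big)
=\int_\omega\frac j{\rho^2}\,\Re(v^2-u^2),\\
\int_\omega D\chi\cdot\sigma_3\chi
&=\int_\omega\Re\big(2\partial(v\bar u)\big)=\int_{\partial\omega}|u|^2\,ds.
\end{align*}
Since $m\geq0$, we conclude that
\begin{equation}\label{t2eq1}
\int_\omega\big(\lambda^2\phi^2+(\phi')^2\big)|\xi|^2
\geq\int_\omega|D\chi|^2+(j^2-j)\int_\omega\frac{|\chi|^2}{\rho^2}.
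\end{equation}

Let $0<\eta\leq1$ and $\rho_n=e^{n\eta}$ for $n\in\Z$. Rescaling a fixed partition of unity in the variable $\log\rho$, we find functions $\phi_n$ with compact support in $(\rho_n,\rho_{n+2})$ such that
$$\sum_n\phi_n^2=1,\qquad\sum_n(\phi_n')^2\leq\frac{C_0}{\eta^2\rho^2},$$
where $C_0$ is an absolute constant.

By Sard's theorem, we may cut $\omega$ along two lines $\rho=\text{const}$ which are transversal to $\partial\omega$, lie in the strip $\rho_n<\rho<\rho_{n+2}$, and have the support of $\phi_n$ strictly between them. The part of $\omega$ between these lines has finitely many components. They are simply connected, and their area is at most $|\Omega|/(2\pi\rho_n)$. Their corners can be rounded off from the inside, away from the support of $\phi_n$. Applying (\ref{planar}) to each one of them, we get
\begin{equation}\label{t2eq2}
\int_\omega|D(\phi_n\xi)|^2\geq\frac{2\pi c_*\rho_n}{|\Omega|}\int_\omega|\phi_n\xi|^2.
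\end{equation}

Take $\eta=j^{-2/3}$. We may assume that $j$ is large, since otherwise the statement is trivial for a suitable $C$. Then
$$a:=e^{-2\eta}\big(j^2-j-C_0\eta^{-2}\big)^{1/2}\geq j\big(1-Cj^{-2/3}\big).$$
Summing (\ref{t2eq1}) over $\phi=\phi_n$ and using (\ref{t2eq2}),
$$\lambda^2\int_\omega|\xi|^2\geq
\sum_n\Big(\frac{2\pi c_*\rho_n}{|\Omega|}+\frac{a^2}{\rho_n^2}\Big)\int_\omega|\phi_n\xi|^2
\geq3\Big(\frac{\pi c_*a}{|\Omega|}\Big)^{2/3}\int_\omega|\xi|^2,$$
by the inequality between the arithmetic and geometric means. This proves the theorem.
\end{proof}

\begin{coro}\label{c1}
Let $m\geq0$ and $B>0$. Let $e_j$ be the infimum of $\lambda+B|\Omega|$ over all admissible $\Omega$ and all positive eigenvalues $\lambda$ of {\em(\ref{Ieq1})} with angular momentum $j$. Then $e_j$ is comparable to $j^{1/4}$ for large $j$. Moreover, since $c_*=\pi\lambda_0^2$ by \cite{AQ},
$$\lim_{j\to\infty}\frac{e_j}{j^{1/4}}
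=\lim_{j\to\infty}\frac{\lambda_j+B|\Omega_j|}{j^{1/4}}
=\frac43\big(9\sqrt3\,\pi^2\lambda_0^2B\big)^{1/4}.$$
\end{coro}
\begin{proof}
We have
$$\lambda+B|\Omega|\geq\frac43\big(3B\lambda^3|\Omega|\big)^{1/4},$$
with equality if $\lambda=3B|\Omega|$. So the lower bounds follow from Theorem \ref{t2}. By Theorem \ref{t1}$(iii)$, $\lambda_j/(3B|\Omega_j|)\to1$ and $\lambda_j^3|\Omega_j|/j\to3\sqrt3\,\pi^2\lambda_0^2$. This gives the second limit, and hence the upper bound for $e_j$.
\end{proof}

\begin{remark}
If $\Omega$ is a ball of radius $R$, summing (\ref{t2eq1}) with $\eta=1$ gives $\lambda^2\geq(j^2-j-C_0)/R^2$. Therefore, for large $j$, its energy is at least a constant times $B^{1/4}j^{3/4}$, whatever the radius.
\end{remark}

\end{document}
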